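\documentclass[a4paper]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\dlo}{\underline{d}}
\newcommand{\dup}{\overline{d}}

\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}[definition]{Hypothesis}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discount factors without completeness]
{Discount factors without a complete coupon Term Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prices of coupon bonds determine the discount factors when some bond
matures on every payment date. Without this completeness, absence of
arbitrage still yields a decreasing discount function, but the existence
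theorems do not say how closely the prices determine it.

In this paper completeness is replaced by a measure of the gaps between
maturities. For every finite set of bonds, an explicit recursion encloses
all decreasing discount functions that fit the prices. We bound the error
of the enclosure in terms of the gaps, with a best possible constant. No
two bonds need share a payment date.

For prices observed with random errors, we prove that the constrained
least squares method of Carleton and Cooper needs no rank condition. If
$B$ maturities are evenly spread and forward rates lie between two
positive constants, each of its solutions has error of order $B^{-1/3}$ at
an interior date and $(\log B/B)^{1/3}$ uniformly away from the last
maturity. Both rates are minimax optimal.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent The price of a coupon bond is a single number that depends on
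the discount factors of many dates. A bond market therefore supplies, as a
rule, fewer independent equations than there are factors to be found.

Marangio, Ramponi and Bernaschi \cite{MRB} avoid this difficulty by
assuming a {\it complete coupon term structure}, in which every payment
date is the maturity of some bond. They prove that absence of arbitrage
then gives a uniquely determined, decreasing sequence of discount factors.
They regard the incomplete case as ill-posed, and full rank of the
cash-flow matrix as a prerequisite for the least squares method of
Carleton and Cooper \cite{CC}. Existence of discount factors is now well
understood for arbitrary finite markets \cite{BL,Fil}. How accurately an
incomplete market determines them is a separate question.

We answer it in terms of the spacing of the maturities. Theorem
\ref{thm:main} gives explicit upper and lower bounds for the discount
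function of any finite bond set. Their distance is controlled by the gaps
between maturities, and they coincide at the payment dates of a complete
term structure. Theorem \ref{thm:cc} shows that for evenly spread
maturities the Carleton--Cooper estimator obeys a finite-sample
exponential error bound, however deficient the rank. The constant in the
first result is sharp, and so is the order of the exponent in the second.

The paper is arranged as follows: section \ref{sect:securities} fixes
conventions and recalls what is known about arbitrage among bonds; section
\ref{sect:setting} contains the bounds for the discount function; section
\ref{sect:estimation} treats estimation from noisy prices; section
\ref{sect:optimality} shows that the results are optimal; section
\ref{sect:conclusions} discusses their limits. The proofs are collected in
the Appendix.

\section{Fixed income securities \label{sect:securities}}

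\noindent We consider default-free bonds with unit face value and a common
coupon frequency. Time is measured in coupon periods, so that for US
Treasury securities one unit is six months. A bond is a triplet $(c,m,p)$,
where $c\geq0$ is the coupon, $m>0$ the maturity and $p>0$ the gross
price. It pays $c$ at each positive date among $m,m-1,m-2,\ldots$, and in
addition $1$ at date $m$. These $\lceil m\rceil$ dates are called its {\it
payment dates}, also when $c=0$. Two bonds share a payment date only if
their maturities differ by an integer.

As in \cite{MRB}, money received early may be kept to meet later
liabilities. This is what makes discount factors decrease with maturity.

\subsection{Arbitrage and the discount function}
\noindent The link between arbitrage and discount factors through linear
programming goes back to Hodges and Schaefer \cite{HS} and Ronn
\cite{Ronn}. Jaschke \cite{Jaschke} used it to compute bounds for the term
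structure in the presence of transaction costs. Balb\'as and L\'opez
\cite{BL} developed it for sequential arbitrage, where cash is carried
forward.

Filipovi\'c \cite{Fil} treats arbitrary finite families of cash-flows
without storage of cash. He shows, under a mild nondegeneracy condition,
that absence of arbitrage is equivalent to the existence of a positive
discount curve, and he identifies super-replication prices with extreme
valuations over the admissible curves. He also finds that the cash-flow
matrix of the Treasury market is rank deficient, and that quoted prices
violate the law of one price. Both incompleteness and pricing errors must
therefore be allowed for.

In these works the bounds are values of linear programs. Explicit
recursive bounds, the closest precursor of ours, were obtained by Cousin
and Niang \cite{CN} for exactly quoted par swaps that all pay on one
common grid. We know of no earlier a priori estimate of the width of the
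bounds for bonds with unrelated payment dates.

\section{The mathematical setting \label{sect:setting}}

\noindent Let $\S=\{(c_j,m_j,p_j):j=1,\ldots,B\}$ be a set of bonds with
coupons at most $\bar c$ and longest maturity $T$. Put
\begin{equation*}
    L:=\lceil T\rceil,\qquad \omega:=\frac{\bar c}{1+\bar c},\qquad
    \Theta:=1+\omega(L-1).
\end{equation*}
For thirty-year bonds paying at most $8\%$ a year in semi-annual coupons,
$\Theta=1+59/26<3.3$.

Let $t_1<\ldots<t_N$ be the payment dates of $\S$, and let $\varphi_{ij}$
be the payment of bond $j$ at $t_i$. The {\it balances} of a portfolio
$q\in\R^B$ are
\begin{equation*}
    b_0:=-\sum_j q_jp_j,\qquad
    b_i:=b_0+\sum_{l\leq i}\sum_j q_j\varphi_{lj}\quad(i=1,\ldots,N).
\end{equation*}

\begin{definition}
The set $\S$ satisfies $(NA)$ if no portfolio has all its balances
nonnegative and at least one of them positive.
\end{definition}

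Call a payment date {\it vacant} if no bond matures on it. A vacant date
$t$ is {\it resolved} if, for some $k\geq1$, the dates $t+1,\ldots,t+k$
are all maturities and two bonds with different coupons mature at $t+k$.

\begin{proposition}\label{prop:exist}
Condition $(NA)$ holds if and only if there are $1>d_1>\ldots>d_N>0$ with
$p_j=\sum_i d_i\varphi_{ij}$ for all $j$. In that case these vectors form
a convex set whose dimension is the number of unresolved vacant dates.
\end{proposition}

The first assertion is the classical duality recalled in section
\ref{sect:securities}, and the second is an elementary rank count. They
show that exact uniqueness is exceptional. If no two bonds share a payment
date, the dimension is $\sum_j(\lceil m_j\rceil-1)$, which grows as bonds
are added.

\begin{remark}\label{rem:MRB}
Condition $(NA_2)$ of \cite{MRB} requires a portfolio with a single
payment $f>0$ to have price in $(0,f)$. Their $(NA_3)$ requires a nonzero
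portfolio of zero price to have a negative cumulated cash-flow at some
date. These conditions imply $(NA)$ whenever some bond $(c,t_1,p)$ matures
on the first payment date, and in particular in the complete case. Indeed,
let $q$ have nonnegative balances and add to it $b_0/p$ units of that
bond. The result has price zero and cumulated cash-flows
$b_i+b_0((1+c)/p-1)$, where $(1+c)/p>1$ by $(NA_2)$. By $(NA_3)$ it is the
zero portfolio, so all the $b_i$ vanish.
\end{remark}

\subsection{The two-sided bootstrap}
\noindent A {\it discount function} is a nonincreasing map
$d\colon[0,T]\to[0,1]$ with $d(0)=1$. It gives bond $j$ the price
$P_j[d]:=\sum_i d(t_i)\varphi_{ij}$. For $e\geq0$ we call $d$ {\it
$e$-consistent} if $|P_j[d]-p_j|\leq e$ for all $j$. One may think of $e$
as half the bid-ask spread. Under $(NA)$ a $0$-consistent discount
function exists.

It is convenient to work with the distribution function $G:=1-d$, as Brody
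and Hughston \cite{BH} do. We extend $G$ by $0$ to the left of $0$ and by
$G(T)$ to the right of $T$, and set
\begin{equation*}
    H(t):=\sum_{k\geq0}G(t-k),\qquad Q_c(t):=G(t)+cH(t).
\end{equation*}
Then
\begin{equation}\label{eq:Q}
    Q_c(t)=(1+c)H(t)-H(t-1)=(1+c)G(t)+cH(t-1).
\end{equation}
Let $y_j:=1+c_j\lceil m_j\rceil-p_j$ be the excess of the total payments
of bond $j$ over its price. Then $d$ is $e$-consistent exactly when
$|Q_{c_j}(m_j)-y_j|\leq e$ for all $j$.

The gross price of a bond jumps whenever its maturity crosses an integer,
but $Q_c$ is nondecreasing on the whole line. A quote for one maturity
therefore gives an inequality at every neighbouring date. By \eqref{eq:Q}
such inequalities can be chained along $t,t-1,t-2,\ldots$

For $t\in(0,T]$ let $t^+$ be the smallest maturity that is $\geq t$, and
let $t^-$ be the largest maturity that is $\leq t$, or $0$ if there is
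none. Define the {\it gaps}
\begin{equation*}
    g(t):=t^+-t^-,\qquad g^*(t):=\max_{k\geq0}g(t-k),\qquad
    \bar g:=\max_t g(t),
\end{equation*}
with $g(t):=0$ for $t\leq0$. The set $\S$ is complete if and only if $g^*$
vanishes at all payment dates.

\begin{definition}\label{def:boot}
Fix $e\geq0$ and select one bond for each maturity. For $t\in(0,T]$ let
$(c^\pm,y^\pm)$ be the data of the bond selected at $t^\pm$, with
$c^-=y^-=0$ if $t^-=0$. Starting from $H^\pm=0$ on $(-\infty,0]$, put
\begin{equation*}
    H^\pm(t):=\frac{y^\pm\pm e+H^\pm(t-1)}{1+c^\pm},\qquad
    G^\pm(t):=\frac{y^\pm\pm e-c^\pm H^\mp(t^\pm-1)}{1+c^\pm}.
\end{equation*}
The {\it bootstrap bounds} are $\dlo:=1-G^+$ and $\dup:=1-G^-$.
\end{definition}

The bounds depend only on the quotes and on $e$. Their values at one date
take $O(L)$ steps of the recursion.

\begin{theorem}\label{thm:main}
Let $\S$ be any finite set of bonds and let $d$ be an $e$-consistent
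discount function.
\begin{enumerate}
\item[(i)] On $(0,T]$ we have $\dlo\leq d\leq\dup$.
\item[(ii)] The area between the bounds satisfies
\begin{equation*}
    \int_0^T(\dup-\dlo)\,dt\leq(1+4\omega T)\,\bar g+4\Theta Te.
\end{equation*}
\item[(iii)] If $d$ is $\Lambda$-Lipschitz, then for every $t\in(0,T]$
\begin{equation*}
    \dup(t)-\dlo(t)\leq\Lambda g(t)+\omega\Theta\Lambda
    \sum_{k\geq1}\bigl(g(t^+-k)+g(t^--k)\bigr)+4\Theta e.
\end{equation*}
\item[(iv)] If $d$ is $\Lambda$-Lipschitz and $g^*(t)\leq1$, then both
$\dlo(t)$ and $\dup(t)$ lie within $\Theta(\Lambda g^*(t)+2e)$ of $d(t)$.
Hence every $e$-consistent discount function $\tilde d$, continuous or
not, satisfies
\begin{equation}\label{eq:sharp}
    |\tilde d(t)-d(t)|\leq\Theta\bigl(\Lambda g^*(t)+2e\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in the Appendix. In section \ref{sect:optimality} we
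show that the constant $\Theta$ in \eqref{eq:sharp} cannot be lowered.

\begin{remark}
If $\S$ is complete and $e=0$, the two recursions coincide at the payment
dates and $\dlo=\dup$ there. With Proposition \ref{prop:exist} and Remark
\ref{rem:MRB} this gives back the unique decreasing discount factors of
\cite{MRB}. In general one may take for $\Lambda$ any upper bound for the
forward rates of $d$. Part (iii) shows that a hole in the maturity
spectrum affects later dates only through a term that carries the factor
$\omega$.
\end{remark}

\begin{remark}
Monotonicity is essential. Suppose that no two bonds share a payment date
and that discount factors are only required to be nonnegative, as in the
replication bounds of \cite{Fil}. For a bond with $c>0$ and $m>1$, the
factor at $m$ can then be anything in $[0,p/(1+c)]$, however many bonds
are traded.
\end{remark}

In the limit of vanishing gaps, density of the maturities takes the place
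of completeness.

\begin{corollary}\label{cor:dense}
Consider an infinite set of bonds whose maturities are dense in
$(0,+\infty)$ and whose finite subsets satisfy $(NA)$. Then some
nonincreasing $d\colon[0,+\infty)\to[0,1]$ with $d(0)=1$ prices all of
them exactly. Any two such functions agree outside a countable set.
\end{corollary}

\section{Estimation of the term structure \label{sect:estimation}}

\noindent Theorem \ref{thm:main} treats pricing errors in the worst case.
If they are partly random, they should average out as the number of bonds
grows. We therefore turn to the model
\begin{equation}\label{eq:model}
    p_j=P_j[d]+\varepsilon_j\qquad(j=1,\ldots,B).
\end{equation}

The usual response to incompleteness is to restrict or smooth the curve.
McCulloch \cite{McC} uses splines, Nelson and Siegel \cite{NS} a
parametric family, and Filipovi\'c, Pelger and Ye \cite{FPY} a roughness
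penalty. Linton, Mammen, Nielsen and Tanggaard \cite{LMNT} prove
asymptotic normality of a kernel estimator, at the usual one-dimensional
rate for smooth curves. Each of these methods requires a choice of knots,
functional form, penalty or bandwidth.

\subsection{The method of Carleton and Cooper}
\noindent The constrained form of this method described in \cite{MRB}
requires no such choice. We use weak inequalities in the constraints, so
that the minimum is attained.

\begin{definition}
A {\it Carleton--Cooper estimate} is any discount function $\hat d$ that
minimizes $\sum_j(p_j-P_j[\hat d])^2$ among all discount functions.
\end{definition}

The minimizer need not be unique, even at the payment dates. Our result
covers all minimizers at once.

\begin{hypothesis}\label{hyp}
In \eqref{eq:model} we have $T\geq1$, and the following conditions hold
for some $\lambda,\Lambda,\sigma,\rho,K>0$, $e\geq0$ and $h\in(0,1]$.
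\begin{enumerate}
\item[$(H_1)$] The function $d$ belongs to the class $\D$ of discount
functions with $\lambda(t-s)\leq d(s)-d(t)\leq\Lambda(t-s)$ for $0\leq
s\leq t\leq T$.
\item[$(H_2)$] The errors are independent, $|E\varepsilon_j|\leq e$, and
$E\exp(z(\varepsilon_j-E\varepsilon_j))\leq\exp(\sigma^2z^2/2)$ for all
$z\in\R$.
\item[$(H_3)$] Every closed interval of length $h$ in $[0,T]$ contains the
maturities of at least $\rho h$ and at most $K\rho h$ bonds.
\end{enumerate}
\end{hypothesis}

Condition $(H_1)$ holds if the forward rates lie between two positive
constants. They need not be continuous. Condition $(H_2)$ allows unequal
variances and a systematic mispricing of size $e$. In $(H_3)$, $\rho$ is
of order $B/T$. The coupons are arbitrary in $[0,\bar c]$, and nothing is
assumed about rank. For example, $m_j=jh$ with $h$ irrational satisfies
$(H_3)$ with $\rho=1/h$ and $K=2$, although no two bonds share a payment
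date.

From now on $C$ denotes a positive constant that depends only on $L$,
$\bar c$, $K$, $\lambda$ and $\Lambda$. Its value may change from line to
line.

\begin{theorem}\label{thm:cc}
There is a constant $C$ with the following property. Assume Hypothesis
\ref{hyp}, let $t\in(0,T)$ and let $C(h+e)\leq x\leq\lambda(T-t)$. Then,
outside an event of probability at most
\begin{equation}\label{eq:tail}
    C\exp\Bigl(-\frac{\rho x^3}{C\sigma^2}\Bigr),
\end{equation}
every Carleton--Cooper estimate satisfies $|\hat d(t)-d(t)|<x$.

Moreover, if $C(h+e)\leq x<\lambda T$, then outside an event of
probability at most $Cx^{-1}\exp(-\rho x^3/(C\sigma^2))$ every such
estimate satisfies $|\hat d-d|\leq2x$ on $[0,T-x/\lambda]$.
\end{theorem}

\begin{remark}
The error at an interior date is thus of order
$(\sigma^2/B)^{1/3}+h+e$. For fixed $\sigma$ and $h+e=O(B^{-1/3})$ this is
$B^{-1/3}$, and the uniform error is of order $(\log B/B)^{1/3}$.
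\end{remark}

\begin{remark}
When all coupons vanish, the method is isotonic regression, for which
these rates are classical (see Brunk \cite{Brunk}, and Yang and Barber
\cite{YB}). There the estimator is given by an explicit min-max formula.
Coupons couple all dates that differ by an integer, and that formula no
longer applies. Groeneboom and Jongbloed \cite{GJ} describe a similar
obstacle in uniform deconvolution. Groeneboom, Maathuis and Wellner
\cite{GMW} obtained local rates for a different coupled monotone problem,
in which the components interact through their sum. Like them, we bound
the error by an envelope that grows away from the date of interest.

Our proof tests the optimality of $\hat d$ against its own error
multiplied by a cut-off function. This idea comes from interior estimates
for elliptic problems (see, {\it e.g.}, Nitsche and Schatz \cite{NiSc}).
Here the cut-off is periodic, so that it commutes with pricing, and it
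decays slowly enough to preserve monotonicity.
\end{remark}

\section{Optimality of the bounds \label{sect:optimality}}

\noindent We first show that $\Theta$ is the best constant in
\eqref{eq:sharp}, for every $\bar c$ and $L$. Let $1/h$ be a positive
integer, $0<\zeta<h/2$, $0<\Lambda\leq1/(2L)$ and $T=L-\zeta$. Take
zero-coupon bonds maturing at $h,2h,\ldots,L-h$ and one bond with coupon
$\bar c$ maturing at $T$. All gaps are at most $h$. Price the bonds
exactly with $G(s)=\Lambda s$, and define
\begin{equation*}
    \tilde G(s):=
    \begin{cases}
    \Lambda h\lfloor s/h\rfloor &\text{if } 0\leq s\leq L-h,\\
    \Lambda T+\omega(L-1)\Lambda(h-\zeta) &\text{if } L-h<s\leq T.
    \end{cases}
\end{equation*}
Then $1-\tilde G$ is a discount function, and it prices the zero-coupon
bonds correctly. At each of the $L-1$ earlier payment dates of the last
bond we have $\tilde G-G=-\Lambda(h-\zeta)$. Since $(1+\bar c)\omega=\bar
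c$, that bond is priced correctly too. At $t=L-h+\zeta$,
\begin{equation*}
    \tilde G(t)-G(t)=\Lambda(h-2\zeta)+\omega(L-1)\Lambda(h-\zeta),
\end{equation*}
which tends to $\Theta\Lambda h$ as $\zeta\to0$. Thus for exact quotes no
valid enclosure, including the one given by linear programming, has a
better worst-case constant than the bootstrap bounds.

The next result shows that no estimator improves on the orders in Theorem
\ref{thm:cc}. It holds for each bond set that satisfies $(H_3)$.

\begin{theorem}\label{thm:lower}
Let $\lambda<\min(\Lambda,1/L)$. There is a constant $C$ such that the
following holds for every bond set with $T\geq1$ that satisfies $(H_3)$,
for independent $\mathcal N(0,\sigma^2)$ errors, and for every estimator
$\tilde d$. If $h\leq x\leq\min(t,T-t)/C$, then
\begin{equation*}
    \sup_{d\in\D}\Pr\bigl(|\tilde d(t)-d(t)|\geq x\bigr)
    \geq\frac14\exp\Bigl(-\frac{C\rho x^3}{\sigma^2}\Bigr).
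\end{equation*}
If $h\leq x\leq1/C$ and $C\rho x^3\leq\sigma^2\log(1/x)$, then
\begin{equation*}
    \sup_{d\in\D}\Pr\Bigl(\sup_{[0,T/2]}|\tilde d-d|\geq x\Bigr)
    \geq\frac14.
\end{equation*}
\end{theorem}

\section{Conclusions \label{sect:conclusions}}

\noindent A complete coupon term structure is the case of zero gaps in a
quantitative theorem that holds for all finite sets of coupon bonds. When
maturities are closely spaced, the admissible discount factors may form a
set of large dimension, but that set is narrow. For the same reason the
method of Carleton and Cooper is rate optimal without a rank condition or
a smoothing parameter.

Three limits of the results should be kept in mind:
\begin{trivlist}
\item[\quad Sign of rates:] all bounds rely on nonnegative forward rates,
and Theorem \ref{thm:cc} on a positive lower bound for them.
\item[\quad Holes in the spectrum:] parts (i)--(iii) of Theorem
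\ref{thm:main} allow arbitrary holes, whereas Theorem \ref{thm:cc} needs
maturities spread over all of $[0,T]$.
\item[\quad Smoothness:] optimality refers to the class $\D$. If the
forward curve is known to be smooth, smoothing methods can converge
faster.
\end{trivlist}

The constant in Theorem \ref{thm:cc} has not been optimized. It remains to
find its true dependence on the horizon, and to compare the bootstrap
bounds with the linear programming bounds on market data.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:exist}}
The balance vectors form a linear subspace of $\R^{N+1}$. By Stiemke's
lemma \cite{Stiemke}, a subspace meets the nonnegative orthant only at the
origin if and only if it is orthogonal to a vector $\pi$ with positive
entries. Normalize $\sum_{i=0}^N\pi_i=1$ and put $d_i=\sum_{l\geq
i}\pi_l$. This is a bijection onto the vectors with $1>d_1>\ldots>d_N>0$,
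and
\begin{equation*}
    \sum_{i=0}^N\pi_ib_i=\sum_jq_j\Bigl(\sum_{i=1}^N
    d_i\varphi_{ij}-p_j\Bigr).
\end{equation*}
The first assertion follows.

The inequalities on the $d_i$ are strict, so the dimension sought is that
of the space of vectors $w$ with $\sum_iw_i\varphi_{ij}=0$ for all $j$.
This system splits according to the class of the dates modulo $1$. Within
one class, let $W_k$ be the sum of $w$ over its first $k$ dates, with
$W_0=0$. A bond with coupon $c$ maturing on the $k$th date imposes
$(1+c)W_k=W_{k-1}$.

Cut the sequence $W_0,W_1,\ldots$ just before each vacant date. No
equation links different pieces, and within a piece all entries are
nonzero multiples of the first. A piece must vanish if it contains $W_0$,
or a date on which two bonds with different coupons mature. Otherwise it
has one free parameter. The free pieces are exactly those that begin at an
unresolved vacant date. \qed

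\subsection{Proof of Theorem \ref{thm:main}}
Put $X^+:=H^+-H$ and $X^-:=H-H^-$. Both vanish on $(-\infty,0]$. Fix a
sign and $t\in(0,T]$, write $(c,y)$ for $(c^\pm,y^\pm)$, and let
$r:=e\pm(y-Q_c(t^\pm))$. By consistency $0\leq r\leq2e$. Since $G$ and
$Q_c$ are nondecreasing, \eqref{eq:Q} and Definition \ref{def:boot} give
\begin{align}
    (1+c)X^\pm(t)&=X^\pm(t-1)+|Q_c(t^\pm)-Q_c(t)|+r,\label{eq:X}\\
    \pm\bigl(G^\pm(t)-G(t)\bigr)&=|G(t^\pm)-G(t)|
    +\frac{r+cX^\mp(t^\pm-1)}{1+c}.\label{eq:G}
\end{align}

{\it Part (i).} By \eqref{eq:X} and induction on $\lceil t\rceil$, we have
$X^\pm\geq0$. So the right-hand side of \eqref{eq:G} is nonnegative, which
is (i). We also obtain
\begin{equation}\label{eq:G2}
    |G^\pm(t)-G(t)|\leq|G(t^\pm)-G(t)|+2e+\omega X^\mp(t^\pm-1).
\end{equation}

{\it Part (iii).} On $(-\infty,T]$ only the first $L$ terms of $H$ can be
nonzero. Hence $|Q_c(t^\pm)-Q_c(t)|\leq(1+cL)\Lambda g(t)$. Since
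$(1+cL)/(1+c)\leq\Theta$, \eqref{eq:X} yields
\begin{equation*}
    X^\pm(t)\leq X^\pm(t-1)+\Theta\Lambda g(t)+2e.
\end{equation*}
Iterate this in \eqref{eq:G2}, noting that at most $L-1$ of the dates
$t^\pm-k$, $k\geq1$, are positive. Adding the results for the two signs
gives (iii).

{\it A shift inequality.} Fix a sign and $h\geq0$. Let $s\leq T$ be such
that $|(s-k)^\pm-(s-k)|\leq h$ whenever $k\geq0$ and $s-k>0$. We claim
that
\begin{equation}\label{eq:shift}
    \pm\bigl(H^\pm(s)-H(s\pm h)\bigr)\leq2e\max(\lceil s\rceil,0).
\end{equation}
For $s\leq0$ this holds because $H^\pm(s)=H(s-h)=0\leq H(s+h)$. For $s>0$
let $(c,y)$ be the data of the bond at $s^\pm$. By \eqref{eq:Q}, $1+c$
times the left-hand side of \eqref{eq:shift} equals
\begin{equation*}
    \pm\bigl(H^\pm(s-1)-H(s-1\pm h)\bigr)+e\pm\bigl(y-Q_c(s\pm h)\bigr).
\end{equation*}
Monotonicity of $Q_c$ gives $\pm(y-Q_c(s\pm h))\leq\pm(y-Q_c(s^\pm))\leq
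e$. The claim follows by induction.

Now let $h\geq g^*(t)$. We check that \eqref{eq:shift} applies at $t^+-1$
with the lower sign. Let $s=t^+-k>0$, so that $t-k\leq s\leq t-k+h$. If
$s^-\geq t-k$, then $s-s^-\leq h$. Otherwise $s$ and $t-k$ lie in the same
open interval $(s^-,s^+)$, and $s-s^-\leq g(t-k)\leq h$.

Likewise \eqref{eq:shift} applies at $t^--1$ with the upper sign. For
$s=t^--k>0$, either $s^+\leq t-k\leq s+h$, or $s$ and $t-k$ lie in the
same open interval $(s^-,s^+)$. Inserting \eqref{eq:shift} into
\eqref{eq:G2}, we find
\begin{align}
    G^+(t)-G(t^+)&\leq\omega\bigl[H(t^+-1)-H(t^+-1-h)\bigr]+2\Theta e,
    \label{eq:up}\\
    G(t^-)-G^-(t)&\leq\omega\bigl[H(t^--1+h)-H(t^--1)\bigr]+2\Theta e.
    \label{eq:down}
\end{align}

{\it Part (ii).} Take $h=\bar g\leq T$. Both square brackets are at most
$H(t-1+h)-H(t-1-h)$. Since $H\geq0$, and $H(s)\leq s+1$ for $s\geq-1$, the
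integral of this difference over $[0,T]$ is at most
\begin{equation*}
    \int_{T-1-h}^{T-1+h}H(s)\,ds\leq2hT.
\end{equation*}
Summing over the intervals between consecutive maturities gives
$\int_0^T(G(t^+)-G(t^-))\,dt\leq h$. Now add \eqref{eq:up} and
\eqref{eq:down} and integrate.

{\it Part (iv).} Take $h=g^*(t)\leq1$. The bracket in \eqref{eq:up} is a
sum of at most $L-1$ nonzero increments of $G$ over intervals of length
$h$. Also $G(t^+)-G(t)\leq\Lambda h$. Thus
$G^+(t)-G(t)\leq\Theta(\Lambda h+2e)$.

The bracket in \eqref{eq:down} is $\sum_{k\geq1}(G(t^--k+h)-G(t^--k))$.
Each term with $k<L$ is at most $\Lambda h$, and the terms with $k>L$
vanish. Since $t\leq L$, the term with $k=L$ is at most
$G(t^--t+h)\leq\Lambda(h-(t-t^-))$. Together with
$G(t)-G(t^-)\leq\Lambda(t-t^-)$ and $\omega\leq1$, this gives
$G(t)-G^-(t)\leq\Theta(\Lambda h+2e)$. Finally, \eqref{eq:sharp} follows
by applying (i) to $\tilde d$. \qed

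\subsection{Proof of Corollary \ref{cor:dense}}
The nonincreasing functions $[0,+\infty)\to[0,1]$ with value $1$ at $0$
form a compact set under pointwise convergence. Each bond imposes a closed
condition, and by Proposition \ref{prop:exist} any finitely many of these
conditions can be met. Hence all of them can.

Let $d$ and $\tilde d$ be two solutions and let $T$ be a maturity. There
are finite subsets with longest maturity $T$ and arbitrarily small $\bar
g$. Parts (i) and (ii) of Theorem \ref{thm:main}, with $e=0$ and
$\omega\leq1$, give $\int_0^T|d-\tilde d|\,dt=0$. So the two functions
agree wherever both are continuous. \qed

\subsection{Proof of Theorem \ref{thm:cc}}
We use two consequences of $(H_3)$, obtained by covering and by packing
with closed intervals of length $h$. Maturities are counted with
multiplicity.
\begin{enumerate}
\item[(a)] An interval of length $\ell\geq h$ contains at most
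$2K\rho\ell$ maturities.
\item[(b)] An open interval in $[0,T]$ of length $\ell\geq2h$ contains at
least $\rho\ell/2$ maturities.
\end{enumerate}

For a function $w$ that vanishes on $(-\infty,0]$ write
\begin{equation*}
    Q_j[w]:=w(m_j)+c_j\sum_{k=0}^{L-1}w(m_j-k).
\end{equation*}
Then $y_j=Q_j[G]-\varepsilon_j$. The function $\hat G:=1-\hat d$ minimizes
$\sum_j(Q_j[\hat G]-y_j)^2$ over the convex set $\mathcal G$ of
nondecreasing maps $[0,T]\to[0,1]$ that vanish at $0$.

Denote the date in the statement by $t_0$. Let $\delta(t)$ be the distance
from $t$ to $t_0+\Z$, and put
\begin{equation*}
    \gamma:=\bar cL,\qquad \kappa:=\frac{\lambda}{8(1+3\gamma)},\qquad
    \beta:=\frac{\kappa}{16\,\Theta\Lambda L}.
\end{equation*}
A constant $\alpha>0$, depending only on $L,\bar c,\lambda,\Lambda$, will
be fixed in Step 6.

\medskip
{\it Step 1: the exceptional event.} Call {\it centres} the points of
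$t_0+\Z$ in $[-\frac12,T+\frac12]$. There are at most $L+2$ of them. Let
$\mathcal E$ be the event that
\begin{equation}\label{eq:event}
    \Bigl|\sum_{m_j\in I}\varepsilon_j\Bigr|\leq\alpha\rho r^2
    \quad\text{and}\quad
    \Bigl|\sum_{m_j\in I}c_j\varepsilon_j\Bigr|\leq\alpha\rho r^2
\end{equation}
for every centre $z$, every $r=2^ix/\kappa$ with $i=0,1,\ldots$, and every
interval $I\subset[z-r,z+r]$.

Let $x\geq C(h+e)$ with $C$ large. By (a), $[z-r,z+r]$ contains at most
$4K\rho r$ maturities, so the means of the errors contribute at most
$4K\rho r(1+\bar c)e\leq\alpha\rho r^2/2$ to each sum. Order the bonds in
$[z-r,z+r]$ by maturity. If one of the inequalities \eqref{eq:event}
fails, then some partial sum of the corresponding centred terms exceeds
$\alpha\rho r^2/4$ in absolute value. By $(H_2)$ and Doob's inequality for
the exponentials of the partial sums, this has probability at most
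\begin{equation*}
    2\exp\Bigl(-\frac{\alpha^2\rho r^3}{128K(1+\bar c)^2\sigma^2}\Bigr).
\end{equation*}
Sum over the two inequalities, over the centres and over $i$, using
$\sum_{i\geq0}\exp(-8^i\theta)\leq2\exp(-\theta)$ for $\theta\geq1$. The
probability that $\mathcal E$ fails is then bounded by \eqref{eq:tail}. If
the exponent $\theta$ for $i=0$ is less than $1$, that bound is trivial
for large $C$.

From now on we suppose that $\mathcal E$ occurs and that some minimizer
has $|\hat G(t_0)-G(t_0)|\geq x$. We shall reach a contradiction.

\medskip
{\it Step 2: the scale of the error.} Let $v:=\min(\hat G,G(T))-G$. Since
$G(T)-G(t_0)\geq\lambda(T-t_0)\geq x$, we have $|v(t_0)|\geq x$. Define
\begin{equation*}
    R:=\sup\bigl\{|v(t)|/\kappa:\ t\in[0,T],\
    |v(t)|\geq\kappa\delta(t)\bigr\},\qquad D(t):=R+\delta(t).
\end{equation*}
As $|v|\leq G(T)\leq\Lambda L$, we have $x/\kappa\leq R\leq\Lambda
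L/\kappa$. The function $D$ is $1$-Lipschitz and has period $1$. By the
definition of $R$, we have $|v|\leq\kappa D$ on $[0,T]$, and there is a
date $t_*$ with
\begin{equation}\label{eq:star}
    |v(t_*)|\geq\kappa R/2,\qquad\delta(t_*)\leq R.
\end{equation}

\medskip
{\it Step 3: the right endpoint.} Near $T$ the error $\hat G-G$ may be
much larger than $v$, so we split off its top part. Put
\begin{equation*}
    a:=2\gamma\kappa D(T),\quad G^*:=\min(\hat G,G(T)+a),\quad
    u:=G^*-G,\quad Z:=\hat G-G^*.
\end{equation*}
Then $G^*\in\mathcal G$, and $Z$ is nonnegative and nondecreasing. Let
$J:=\{t\in[0,T]:\hat G(t)>G(T)\}$. For $t\in J$,
\begin{equation*}
    \lambda(T-t)\leq v(t)\leq\kappa D(t)\leq\kappa\bigl(D(T)+T-t\bigr).
\end{equation*}
Hence $T-t\leq D(T)/3$, and $\frac23D(T)\leq D(t)\leq\frac43D(T)$ on $J$.
Outside $J$ we have $u=v$. On $J$ we have $0\leq v\leq u\leq
v+a\leq(1+3\gamma)\kappa D$. Thus on all of $[0,T]$
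\begin{equation}\label{eq:u}
    |v|\leq|u|\leq\lambda D/8,\qquad u\geq-\kappa D.
\end{equation}

If $Q_j[Z]>0$, then $Z(m_j)>0$, so $m_j\in J$ and $u(m_j)\geq a$. By
\eqref{eq:u} and the periodicity of $D$, we then have $Q_j[u]\geq
a-\gamma\kappa D(m_j)\geq0$. Therefore
\begin{equation}\label{eq:sign}
    Q_j[Z]\,Q_j[u]\geq0\qquad(j=1,\ldots,B).
\end{equation}

\medskip
{\it Step 4: a local variation.} Let $\eta:=(R/D)^4$, which takes values
in $(0,1]$. We claim that $\hat G-\eta u\in\mathcal G$.

Almost everywhere $|\eta'|\leq4R^4/D^5$. On an interval $[s,t]$ of length
at most $R/10$, any two values of $D$ have ratio at most $1.1$. Since
$1.1^5<2$,
\begin{equation*}
    |\eta(t)-\eta(s)|\leq8\eta(t)(t-s)/D(s).
\end{equation*}
For such an interval in $[0,T]$, the increment of $G^*-\eta u$ is
\begin{equation*}
    (1-\eta(t))\bigl(G^*(t)-G^*(s)\bigr)+\eta(t)\bigl(G(t)-G(s)\bigr)
    -\bigl(\eta(t)-\eta(s)\bigr)u(s).
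\end{equation*}
The first term is nonnegative. The second is at least
$\lambda\eta(t)(t-s)$, and by \eqref{eq:u} the third is at most this in
absolute value. So $G^*-\eta u$ is nondecreasing, and so is $\hat G-\eta
u=G^*-\eta u+Z$. This function vanishes at $0$. It is at most $\hat G$
where $u\geq0$, and it lies between $\hat G$ and $G$ where $u<0$. The
claim is proved.

The derivative of the sum of squares at $\hat G$ in the direction $-\eta
u$ is therefore nonnegative:
\begin{equation*}
    \sum_j\bigl(Q_j[u]+Q_j[Z]+\varepsilon_j\bigr)Q_j[\eta u]\leq0.
\end{equation*}
Since $\eta$ has period $1$, we have $Q_j[\eta u]=\eta(m_j)Q_j[u]$. With
\eqref{eq:sign} this gives
\begin{equation}\label{eq:energy}
    \sum_j\eta(m_j)Q_j[u]^2\leq\Bigl|\sum_j\varepsilon_jQ_j[\eta u]\Bigr|.
\end{equation}

\medskip
{\it Step 5: the right-hand side of \eqref{eq:energy}.} Partition $(0,T]$
into the sets $A_0=\{\delta\leq R\}$ and
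$A_i=\{2^{i-1}R<\delta\leq2^iR\}$, $i\geq1$. Assigning each date to a
nearest centre splits $A_i$ into at most $2(L+2)$ intervals. Let $I$ be
one of them. It lies within $2^iR$ of a centre, and $2^{i-1}R\leq
D\leq2^{i+1}R$ on $I$.

Consider a translate $I-k$ with $0\leq k<L$. There the supremum and the
total variation of $\eta$ are at most $C16^{-i}$. By \eqref{eq:u},
$\sup|u|\leq C2^iR$. Since $G^*$ is monotone and $G$ is Lipschitz, the
variation of $u$ is at most $2\sup|u|+2\Lambda|I|\leq C2^iR$. Hence the
supremum of $|\eta u|$ and the variation of $\eta u$ on $I-k$ are at most
$C8^{-i}R$.

Since $R\geq x/\kappa$, one of the radii $r$ of Step 1 lies in
$[2^iR,2^{i+1}R]$. So the sums in \eqref{eq:event} over subintervals of
$I$ are at most $4^{i+1}\alpha\rho R^2$ in absolute value. Summation by
parts, applied to each of the $L+1$ terms of $Q_j[\eta u]$, gives
\begin{equation*}
    \Bigl|\sum_{m_j\in I}\varepsilon_jQ_j[\eta u]\Bigr|
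    \leq C2^{-i}\alpha\rho R^3.
\end{equation*}
Summing over $I$ and $i$, the right-hand side of \eqref{eq:energy} is at
most $C_1\alpha\rho R^3$, where $C_1$ depends only on $L$, $\lambda$ and
$\Lambda$.

\medskip
{\it Step 6: the left-hand side of \eqref{eq:energy}.} Let $\ell:=\beta
R$. Then
\begin{equation*}
    \ell\leq1/16,\qquad \ell\leq R/2,\qquad
    \Theta\Lambda\ell\leq\kappa R/16,
\end{equation*}
and $\ell\geq2h$ provided that $x\geq32\,\Theta\Lambda Lh$.

Put $\tau:=\min(t_*,T-\ell)$. If $t_*>T-\ell$, then
$v(t_*)\leq G(T)-G(t_*)\leq\Lambda\ell$. So \eqref{eq:star} forces
$v(t_*)\leq-\kappa R/2$, and monotonicity gives $v(\tau)\leq
v(t_*)+\Lambda\ell$. In either case
\begin{equation}\label{eq:tau}
    |u(\tau)|\geq|v(\tau)|\geq7\kappa R/16,\qquad
    \delta(\tau)\leq R+\ell.
\end{equation}
In particular $\tau>0$.

Call bond $j$ {\it good} if $|Q_j[u]|\leq\Lambda\ell$. Consider those of
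the intervals
\begin{equation*}
    (\tau-k-\ell,\tau-k),\qquad(\tau-k,\tau-k+\ell)\qquad(k=0,1,\ldots)
\end{equation*}
that lie in $[0,T]$. Suppose that each of them contains the maturity of a
good bond. The set of good bonds then has a maturity beyond $\tau$, and
for this set $g^*(\tau)\leq2\ell\leq1$. Assign to the good bonds the
quotes $y_j=Q_j[G+u/2]$. Both $1-G$ and $1-G^*$ are
$(\Lambda\ell/2)$-consistent with them. By \eqref{eq:sharp},
\begin{equation*}
    |u(\tau)|\leq3\Theta\Lambda\ell\leq3\kappa R/16,
\end{equation*}
which contradicts \eqref{eq:tau}.

So one of the intervals contains no maturity of a good bond. By (b) at
least $\rho\ell/2$ bonds mature in it. On it $\delta\leq R+2\ell\leq2R$,
and so $\eta\geq3^{-4}$. The left-hand side of \eqref{eq:energy} is thus
at least $\Lambda^2\beta^3\rho R^3/162$. This contradicts Step 5 if we fix
$\alpha:=\Lambda^2\beta^3/(200\,C_1)$, and the first assertion is proved.

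\medskip
{\it Step 7: the uniform bound.} Take a grid of $[0,T-x/\lambda]$ that
contains both endpoints and has mesh at most $x/\Lambda$. At most $C/x$
points are needed. The error vanishes at $0$, and we apply the first
assertion at the other grid points. If the error is less than $x$ at all
of them, then it is at most $2x$ in between, because $\hat d$ is monotone
and $d$ is $\Lambda$-Lipschitz. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We use two standard facts \cite[Theorems 2.2 and 2.5]{Tsy}. First, any
test between two laws with Kullback--Leibler divergence at most $\Delta$
errs with probability at least $\frac14\exp(-\Delta)$ under one of them.
Second, let $M\geq2$, and let $M+1$ parameters have mutual distances at
least $2x$. If the divergence of each of their laws from the first is at
most $\frac1{16}\log M$, then under one of them any estimator has error at
least $x$ with probability at least $\frac14$.

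Let $\mu$ be the midpoint of $(\lambda,\min(\Lambda,1/L))$, and let
$\nu:=\mu-\lambda$, so that $\nu<1$ and $\mu+\nu\leq\Lambda$. Put
\begin{equation*}
    d_0(s):=1-\mu s,\qquad\psi_t(s):=\max(2x-\nu|s-t|,0).
\end{equation*}
If $2x/\nu\leq\min(t,T-t)$, both $d_0$ and $d_0-\psi_t$ belong to $\D$,
and they differ by $2x$ at $t$. We have $|Q_j[\psi_t]|\leq2x(1+\bar cL)$.
Moreover $Q_j[\psi_t]=0$ unless $m_j$ lies in one of $L$ intervals of
length $4x/\nu\geq h$. By (a), the divergence between the two laws of the
prices is
\begin{equation*}
    \frac1{2\sigma^2}\sum_jQ_j[\psi_t]^2\leq\frac{C\rho x^3}{\sigma^2}.
\end{equation*}
An estimator with error less than $x$ at $t$ identifies which of the two
functions is the true one. The first fact therefore gives the first
assertion.

For $x\leq1/C$, the interval $[0,T/2]$ holds $M=\lfloor\nu
T/(8x)\rfloor\geq x^{-1/2}\geq2$ functions $\psi_t$ whose supports do not
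overlap. The function $d_0$ and the $M$ functions $d_0-\psi_t$ have mutual
uniform distance $2x$ on $[0,T/2]$. If $C\rho x^3\leq\sigma^2\log(1/x)$
with $C$ large, all the divergences are at most $\frac1{16}\log M$. The
second fact completes the proof. \qed

\end{document}
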